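# Leave-One-Out Cross-Validation for Kernel Ridge Regression under Arbitrary Covariate Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice of the regularisation parameter in kernel ridge regression by leave-one-out cross-validation. Existing proofs that this choice is optimal place conditions on the design, such as small leverages or independent features. We show that these conditions can be removed. We assume that the kernel is measurable, the regression function is bounded and the noise is subgaussian and non-degenerate, and we clip the final estimator. Cross-validation then matches the risk of the best candidate up to a factor $1+\varepsilon$ and a remainder of order $1/n$, apart from logarithms. This holds outside an event of small probability for any polylogarithmic number of candidates, including interpolating ones. For bounded kernels, it holds in expectation over the usual half-line of parameters. Over the entire regularisation path, we show that cross-validation can have constant error, and that a small correction restores optimality. Finally, we show that $v$-fold cross-validation with refitting has no such guarantee, even for two candidates.

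**Keywords:** Cross-Validation, Ivanov Regularisation, Oracle Inequality, Ridge Regression, RKHS

## 1 Introduction

The accuracy of a regularised estimator depends on a parameter which must be chosen from the data. There are three common ways to do this. We can set aside a validation sample, rotate through a fixed number of folds, or leave out one data point at a time (Allen, 1974; Stone, 1974). The last option is particularly attractive for ridge regression in a reproducing-kernel Hilbert space (RKHS), where the criterion has a closed form.

It is also the hardest to analyse. A validation sample is independent of the estimators being compared, so it gives guarantees for every covariate distribution. In the leave-one-out criterion, each term depends on all of the data. This dependence has been handled by assuming that the estimator is stable, or that the features behave like the rows of a random matrix with independent entries. Stability bounds deteriorate as the regularisation parameter tends to zero, and the features of a kernel are rarely independent. This leaves a basic question open: is leave-one-out cross-validation optimal for ridge regression whatever the kernel and the covariate distribution?

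We answer this question with the approach that Page and Grünewälder (2017) developed for Ivanov regularisation. They index estimators by the radius of a norm constraint and show that the estimator is continuous in the radius. This lets them control an uncountable family at once. They also clip the estimator before moving from the empirical norm to the population norm, which avoids conditions on the kernel operator. We apply these ideas to the matrix of leave-one-out weights. This matrix solves an Ivanov problem, and its radius turns out to control how far the criterion can underestimate the true error.

We first prove a high-probability bound of this kind which holds along the whole regularisation path. We then deduce oracle inequalities with leading constant $1+\varepsilon$. Their constants do not depend on the dimension or the covariate distribution, and the kernel may change with the sample size. They therefore cover nonparametric regression, high-dimensional ridge regression, ordinary least squares and minimum-norm interpolation. Two counterexamples mark the limits of these results.

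All of our upper bounds concern the squared $L^2(P)$ error of the clipped estimator, where $P$ is the covariate distribution. The criterion and the benchmark are the usual unclipped ones.

## 2 RKHSs and Ridge Estimators

Let $H$ be an RKHS on a measurable space $S$ with kernel $k$, and write $k_x=k(x,\cdot)$. Given data $(X_i,Y_i)$ for $1\le i\le n$, let $K_{ij}=k(X_i,X_j)$. Sets of indices used as subscripts denote subvectors and submatrices. For $J\subseteq\{1,\dots,n\}$ and $\lambda>0$, the ridge estimator is
$$
\hat f_{J,\lambda}=\operatorname*{arg\,min}_{f\in H}\ \sum_{i\in J}(f(X_i)-Y_i)^2+\lambda\|f\|_H^2 .
$$
Note that the sum is not divided by $|J|$. With $k_J(x)=(k(X_i,x))_{i\in J}$, we have
$$
\hat f_{J,\lambda}(x)=k_J(x)^{\mathsf T}(K_{JJ}+\lambda I)^{-1}Y_J .
$$
The vector $k_J(x)$ is orthogonal to the null space of $K_{JJ}$, so this expression has a limit as $\lambda\downarrow0$. The limit $\hat f_{J,0}$ is the minimum-norm least-squares estimator. We write $\hat f_\lambda$ when all of the data are used and $\hat f_{-i,\lambda}$ when only the $i$th point is omitted.

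## 3 Literature Review

The classical theory treats the covariates as fixed. Li (1986, 1987) and Andrews (1991) prove the asymptotic optimality of cross-validation and related criteria for linear smoothers. The error is measured at the design points, and the results for cross-validation require conditions on the leverages or eigenvalues of the smoothing matrices.

For random covariates, distribution-free oracle inequalities are known when the validation sets are large (van der Vaart et al., 2006). Caponnetto and Yao (2010) and Page and Grünewälder (2017) use an independent validation sample to obtain adaptive rates in RKHSs. The remainders in these results decrease with the size of the validation set, so they say nothing about sets of size one. They also do not cover the estimator refitted on all of the data, which can fail for general learning rules (Lecué and Mitchell, 2012). Arlot and Celisse (2010) give a survey.

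Leave-one-out estimates can be analysed through stability (Devroye and Wagner, 1979; Bousquet and Elisseeff, 2002; Celisse and Guedj, 2016). For ridge regression, this gives additive errors of order at least $n^{-1/2}$ which grow as $\lambda$ decreases. Zhang (2003) and Mourtada and Rosasco (2022) use leave-one-out arguments to bound the expected risk under weak assumptions, but only for a fixed $\lambda$.

Recent work uses random matrix theory. Hastie et al. (2022) and Patil et al. (2021) show that leave-one-out cross-validation is asymptotically optimal when the dimension is proportional to $n$ and the features are linear images of independent variables. For kernels, Wei et al. (2022) analyse generalised cross-validation assuming a local random matrix law. Misiakiewicz and Saeed (2024) obtain non-asymptotic results for that criterion, including interpolation, assuming that the eigenfunctions concentrate. These papers describe the unclipped risk more precisely than we do, but only for such designs. We know of no earlier oracle inequality for leave-one-out tuning of ridge regression which has leading constant near one and holds for all designs.

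## 4 Contribution

We show that the leave-one-out criterion bounds the population error uniformly in $\lambda\ge0$, with a remainder which is linear in an observable radius (Theorems 2 and 3). This gives oracle inequalities for finite collections of candidates (Theorem 4), for a half-line of parameters (Theorem 5) and, after a correction, for the whole path (Theorem 7). The correction cannot be omitted (Theorem 8). Leave-one-out cross-validation cannot be replaced by a fixed number of folds (Theorem 9). Table 1 summarises the results for the leave-one-out criterion.

| Candidates | Criterion | Bound Type | Remainder |
|---|---|---|---|
| $G$ pairs $(k,\lambda)$ | Plain | Outside probability $\delta$ | $G^2\delta^{-2}\log^3(nG/\delta)/n$ |
| $\lambda\ge\sup_x k(x,x)$ | Plain | Expectation | $\log^3(n)/n$ |
| $\lambda\ge0$ | Corrected | Expectation | $\log^3(n)/n$ |
| $\lambda\ge0$ | Plain | Lower bound | Constant |

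*Table 1: Orders of remainders for a fixed leading constant greater than one*

## 5 Problem Definition

Let $n\ge2$ and let the $(X_i,Y_i)$ be i.i.d. with $X_i\sim P$ and $\mathbb E(Y_i\mid X_i)=g(X_i)$. Write $\xi_i=Y_i-g(X_i)$ and $\mathbf g=(g(X_i))_{i\le n}$. The following assumptions are in force throughout.

- **(H)** The kernel $k$ is measurable.
- **(g1)** $\|g\|_\infty\le1$.
- **(Y1)** $\mathbb E(\exp(s\xi_i)\mid X_i)\le\exp(s^2/2)$ for all $s\in\mathbb R$.

Other bounds on $g$ and the noise reduce to these by rescaling the responses. Some results also need one of the following, for some $\sigma\in(0,1]$. The noise may be heteroscedastic.

- **(Y2)** $\operatorname{var}(Y_i\mid X_i)\ge\sigma^2$.
- **(Y3)** Given $X_i$, the response $Y_i$ has a density bounded by $1/\sigma$.

Let $V$ be the projection of $\mathbb R$ onto $[-1,1]$. The criterion, the error and the benchmark risk are
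$$
\mathrm{CV}(\lambda)=\frac1n\sum_{i=1}^n(Y_i-\hat f_{-i,\lambda}(X_i))^2,\qquad
\mathcal E(\lambda)=\|V\hat f_\lambda-g\|_{L^2(P)}^2,\qquad
R(\lambda)=\mathbb E\|\hat f_{-1,\lambda}-g\|_{L^2(P)}^2 .
$$
Minimising $\mathrm{CV}$ is the same as minimising
$$
\Delta(\lambda)=\mathrm{CV}(\lambda)-\|\xi\|^2/n,
$$
where $\|\cdot\|$ is the Euclidean norm. We have $\mathbb E\Delta(\lambda)=R(\lambda)$ whenever $R(\lambda)<\infty$. By a minimiser of a criterion we mean any measurable choice within $1/n$ of the infimum. The letter $c$ denotes a positive absolute constant which may change between occurrences.

## 6 Ivanov Regularisation

Let $W_\lambda$ be the matrix of leave-one-out weights, so that $\hat f_{-i,\lambda}(X_i)=(W_\lambda Y)_i$. It has zero diagonal and depends only on the covariates. Define
$$
r_\lambda=\|W_\lambda\|_F,\qquad u_\lambda=W_\lambda Y-\mathbf g,\qquad \bar u_\lambda=V(W_\lambda Y)-\mathbf g,
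$$
where $\|\cdot\|_F$ is the Frobenius norm and $V$ acts on each coordinate. Then $\|\bar u_\lambda\|\le\|u_\lambda\|$ and $\mathbb E\|u_\lambda\|^2=nR(\lambda)$.

The $i$th row of $W_\lambda$ minimises $\|k_{X_i}-\sum_{j\ne i}w_jk_{X_j}\|_H^2+\lambda\|w\|^2$. Hence $W_\lambda$ minimises
$$
\sum_{i=1}^n\Big\|k_{X_i}-\sum_{j\neq i}W_{ij}k_{X_j}\Big\|_H^2\quad\text{subject to}\quad\|W\|_F\le r_\lambda .
$$
This is an Ivanov-regularised least-squares problem. The next result is the continuity lemma of Page and Grünewälder (2017), applied to this problem.

**Lemma 1** *For $0\le\lambda\le\mu$, we have $\|W_\lambda-W_\mu\|_F^2\le r_\lambda^2-r_\mu^2$.*

The radius has two uses. Through Lemma 1, it bounds the covering numbers of the path, which controls the noise for all $\lambda$ simultaneously. It also tells us how many points can be deleted together. If a set $M$ contains each index with probability $\eta$, then the block of $W_\lambda$ indexed by $M$ has Frobenius norm of order $\eta r_\lambda$. When this is small, the leave-one-out predictions on $M$ are close to those made without any of $M$, and $M$ acts as a validation set.

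Comparing single deletions with block deletions is familiar from stability arguments (Devroye and Wagner, 1979; Liang and Barber, 2025). Without a stability assumption, the difficulty is to show that restoring $M$ changes the estimator little at new covariates. We do this by dividing $M$ into two halves, as in decoupling (de la Peña and Giné, 1999), and using each half to validate the contribution of the other.

## 7 High-Probability Bounds

We first compare the population error with the error of the leave-one-out predictions.

**Theorem 2** *Let $t\ge1$ and $L=t+\log n$. With probability at least $1-e^{-t}$, all $\lambda\ge0$ satisfy*
$$
\Big|(n\mathcal E(\lambda))^{1/2}-\|\bar u_\lambda\|\Big|\le cL^{3/4}(1+r_\lambda)^{1/2}+cL^{1/2}(r_\lambda\|u_\lambda\|)^{1/3}.
$$

Controlling the noise lets us replace the unobservable $u_\lambda$ by the criterion.

**Theorem 3** *Let $t\ge1$ and $L=t+\log n$. With probability at least $1-e^{-t}$, all $\lambda\ge0$ and $\varepsilon\in(0,1]$ satisfy*
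$$
\mathcal E(\lambda)\le(1+\varepsilon)\Delta(\lambda)+\frac{cL^{3/2}(1+r_\lambda)}{\varepsilon^2n}.\tag{1}
$$
*Under (Y2), they also satisfy*
$$
\mathcal E(\lambda)\le(1+\varepsilon)\Delta(\lambda)+\frac{cL^3(1+\|W_\lambda\|_{\mathrm{op}})}{\varepsilon^5\sigma^2n}.\tag{2}
$$

Under (Y2), the average conditional variance of the leave-one-out predictions is of order $r_\lambda^2/n$. The remainder in (1) is linear in $r_\lambda$, so it is of smaller order once $r_\lambda$ exceeds a power of $\log n$. For example, if the variance is bounded, then the remainder is of order $n^{-1/2}$ apart from logarithms.

## 8 Oracle Inequalities

### 8.1 Finite Collections

In practice, the criterion is usually minimised over a grid. We allow each candidate to have its own kernel, so the following result also applies to choosing a bandwidth or a set of regressors.

**Theorem 4** *Assume (Y3). Fix $G$ pairs $(k_j,\lambda_j)$ of measurable kernels and parameters $\lambda_j\ge0$, with criteria $\mathrm{CV}_j$, errors $\mathcal E_j$ and risks $R_j$. Let $\hat\jmath$ minimise $\mathrm{CV}_j$ and let $\varepsilon,\delta\in(0,1]$. There is an event $E$ with $\mathbb P(E)\ge1-\delta$ such that*
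$$
\mathbb E(\mathcal E_{\hat\jmath}\,\mathbf 1_E)\le(1+\varepsilon)\min_jR_j+\frac{cG^2\log^3(nG/\delta)}{\varepsilon^5\sigma^2\delta^2n}.
$$

Suppose that $G$ is at most a power of $\log n$ and that $n\min_jR_j$ grows like a power of $n$, as is usual in nonparametric and high-dimensional problems. Taking $\varepsilon=\delta=1/\log n$ then gives the bound $(1+o(1))\min_jR_j$ on an event whose probability tends to one.

### 8.2 Bounded Kernels

When the kernel is bounded, we can search over a continuum and obtain a bound in expectation.

**Theorem 5** *Assume (Y2) and $\sup_xk(x,x)\le\kappa^2$. Let $\hat\lambda$ minimise $\mathrm{CV}$ over $[\lambda_0,\infty)$ for some $\lambda_0>0$. For $\varepsilon\in(0,1]$, we have*
$$
\mathbb E\,\mathcal E(\hat\lambda)\le(1+\varepsilon)\inf_{\lambda\ge\lambda_0}R(\lambda)+\frac{c(1+\kappa^2/\lambda_0)\log^3n}{\varepsilon^5\sigma^2n}.
$$

The choice $\lambda_0=\kappa^2$ corresponds to the customary lower limit of order $1/n$ for the normalised parameter $\lambda/n$. To obtain rates, let $H$ be separable and let $\mu_j$ be the eigenvalues of the kernel operator on $L^2(P)$. For $\beta,p\in(0,1]$ and $B>0$, we assume

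- **(g2)** For all $s>0$, we have $\inf_{h\in H}(\|g-h\|_{L^2(P)}+s\|h\|_H)\le Bs^\beta$ and $\sum_j\mu_j/(\mu_j+s)\le Bs^{-p}$.

For $\beta<1$, the first condition places $g$ in the interpolation space $[L^2(P),H]_{\beta,\infty}$. The second always holds with $p=1$ and $B\ge\kappa^2$.

**Corollary 6** *In Theorem 5, take $\lambda_0=\kappa^2$ and assume (g2) with $\beta+p\ge1$. Then*
$$
\mathbb E\,\mathcal E(\hat\lambda)\le D_1n^{-\beta/(\beta+p)}
$$
*for a constant $D_1$ which depends only on $B$, $\kappa$, $\sigma$, $\beta$ and $p$.*

This is the optimal order (Steinwart et al., 2009). The case $p=1$ gives the adaptive rate of Page and Grünewälder (2017) without a validation sample.

### 8.3 The Whole Path

For an arbitrary kernel and all $\lambda\ge0$, we add a small multiple of the squared radius to the criterion. This is the same as averaging the criterion over independent perturbations of the training responses with mean zero and variance $\varepsilon$.

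**Theorem 7** *Assume (Y2). Let $\varepsilon\in(0,1]$ and let $\hat\lambda$ minimise $\mathrm{CV}(\lambda)+\varepsilon r_\lambda^2/n$ over $[0,\infty)$. Then*
$$
\mathbb E\,\mathcal E(\hat\lambda)\le\Big(1+\frac{3\varepsilon}{\sigma^2}\Big)\inf_{\lambda\ge0}R(\lambda)+\frac{c\log^3n}{\varepsilon^5n}.
$$

The choice $\varepsilon=1/\log n$ does not require knowledge of $\sigma$. It gives leading constant $1+o(1)$ and a remainder of order $\log^8(n)/n$.

## 9 Counterexamples

Without the correction, a single value of $\lambda$ can make almost all of the leave-one-out residuals nearly vanish, even when the responses are pure noise.

**Theorem 8** *There is an absolute constant $c_0>0$ with the following property. For every sufficiently large $n$, there is a problem with a linear kernel, $g=0$ and standard Gaussian noise for which $\inf_\lambda R(\lambda)=0$, but every minimiser $\hat\lambda$ of $\mathrm{CV}$ over $[0,\infty)$ satisfies*
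$$
\mathbb P(\mathcal E(\hat\lambda)\ge c_0)\ge c_0 .
$$

It also matters that only a small fraction of the data is left out.

**Theorem 9** *Fix $v\ge2$ and let $n\to\infty$ through multiples of $v$. There are problems with standard Gaussian noise and two candidates $\lambda_1,\lambda_2$ such that $R(\lambda_2)\to0$, while the choice $\hat\lambda$ made by $v$-fold cross-validation has $\mathcal E(\hat\lambda)$ converging in probability to a positive constant. This holds whether or not $\lambda$ is scaled in proportion to the size of the training set.*

## 10 Discussion

We have shown that the optimality of leave-one-out cross-validation for clipped ridge estimators does not depend on the design. For a moderate number of candidates, it holds for every kernel and covariate distribution, including in the interpolating regime. For the whole path it fails in general, and a small penalty on the Ivanov radius repairs it.

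We have not optimised the powers of $\log n$ and $\varepsilon$, and we do not know the best dependence on $G$ and $\delta$ in Theorem 4. Our counterexamples change with $n$, so they rule out uniform guarantees but not consistency for a fixed problem. It would also be useful to compete with the best clipped estimator. This could extend Corollary 6 to $\beta+p<1$.

## Appendix A. Proof of High-Probability Bounds

It is enough to consider $\lambda>0$, since every quantity in Theorems 2 and 3 is continuous at $\lambda=0$. For $\mathcal E$, this follows from dominated convergence. We omit the subscript $\lambda$ and write $z=Y-WY=\xi-u$ for the leave-one-out residuals. We use Lemmas 12, 13 and 15, which are proved in Appendices D to F.

A *split* is a partition of $\{1,\dots,n\}$ into possibly empty sets $J$, $M_1$ and $M_2$. Let $M=M_1\cup M_2$ and
$$
q(x,y)=k(x,y)-k_J(x)^{\mathsf T}(K_{JJ}+\lambda I)^{-1}k_J(y).
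$$
As a Schur complement, $q$ is non-negative definite, and $q(x,x)\le k(x,x)$. For $j\in M$ and $l\in\{1,2\}$, define
$$
a_j=\frac{q(\cdot,X_j)}{q(X_j,X_j)+\lambda},\qquad\tilde z_j=Y_j-\hat f_J(X_j),\qquad h_l=\sum_{j\in M_l}\tilde z_ja_j,\qquad A_l=\Big(\sum_{j\in M_l}a_j^2\Big)^{1/2}.
$$
The functions $h_l$ and $A_l$ do not depend on the data indexed by $M_{3-l}$. The first lemma is deterministic. It bounds these functions on $M_{3-l}$ and shows that they control the effect of restoring $M$.

**Lemma 10** *Suppose that a split satisfies*
$$
\|W_{MM}\|_F\le\tfrac14,\qquad\|W_{MM}\|_F\max_{j\in M}|z_j|\le1,\qquad\|W_{MM_l}z_{M_l}\|\le2\ \text{ for } l=1,2.\tag{3}
$$
*Then $\|\tilde z-z_M\|\le6$ and*
$$
\sum_{i\in M_{3-l}}h_l(X_i)^2\le49,\qquad\sum_{i\in M_{3-l}}A_l(X_i)^2\le1 .
$$
*Furthermore, $|\hat f-\hat f_J|\le|h_1|+|h_2|+7A_1+7A_2$ everywhere on $S$.*

**Proof** Let $N=(I-W_{MM})^{-1}$ and $b_j=N_{jj}z_j$. By Lemma 12,
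$$
\tilde z=Nz_M,\qquad a_j(X_i)=N_{ij}/N_{jj}\ \text{ for distinct } i,j\in M,\qquad\hat f-\hat f_J=\sum_{j\in M}b_ja_j .
$$
We have $\|N\|_{\mathrm{op}}\le4/3$ and $N-I=NW_{MM}$. Hence $\|N-I\|_F\le1/3$ and $N_{jj}\ge2/3$. It follows that $\sum_{i\ne j}a_j(X_i)^2\le1/4$, where the sum is over $i,j\in M$. This gives the bound on $A_l$.

Let $z^{(l)}$ be $z_M$ with the entries outside $M_l$ set to zero. By (3), $\|(N-I)z^{(l)}\|\le8/3$, so $\|\tilde z-z_M\|\le16/3$. Also,
$$
\|b-z_M\|\le\|N-I\|_F\max_{j\in M}|z_j|\le4/3 .
$$
Therefore $\|b-\tilde z\|\le7$. For $i\in M_{3-l}$, we have
$$
h_l(X_i)=((N-I)z^{(l)})_i+\sum_{j\in M_l}a_j(X_i)(\tilde z_j-b_j).
$$
The vector of these values has norm at most $8/3+7/2\le7$. Finally,
$$
\hat f-\hat f_J=h_1+h_2+\sum_{j\in M}(b_j-\tilde z_j)a_j,
$$
and the last claim follows from the Cauchy–Schwarz inequality. ∎

An *$\eta$-split* places each index in $M_1$, $M_2$ or $J$ with probabilities $\eta/2$, $\eta/2$ and $1-\eta$, independently of the other indices and of the data. We now show that it usually satisfies (3).

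**Lemma 11** *There is an absolute constant $c_1\ge1$ for which the following holds. Fix data in the event of Lemma 13 and $\lambda$ with $r\le n^2$. Let*
$$
\Gamma=c_1\big(L^{1/2}(1+r)+(r\|u\|)^{2/3}\big)
$$
*and $\eta\le1/\Gamma$. With probability at least $3/5$, an $\eta$-split satisfies (3) and the quantities*
$$
|M|^{1/2}-(\eta n)^{1/2},\qquad|M_l|^{1/2}-(\eta n/2)^{1/2}\ \text{ for } l=1,2,\qquad\|\bar u_M\|-\eta^{1/2}\|\bar u\|\tag{4}
$$
*are at most $13$ in absolute value.*

**Proof** Expectations in this proof are over the split. Each quantity in (4) has the form $Z^{1/2}-(\mathbb EZ)^{1/2}$, where $Z$ is a sum of independent variables with values in $[0,4]$. It vanishes if $\mathbb EZ=0$. Otherwise, its second moment is at most $\operatorname{var}(Z)/\mathbb EZ\le4$. The sum of the squares of the four quantities therefore has expectation at most $16$.

Since $W$ has zero diagonal, we also have $\mathbb E\|W_{MM}\|_F^2=\eta^2r^2$, $\mathbb E\|u_M\|^2=\eta\|u\|^2$ and
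$$
\mathbb E\sum_{l=1}^2\|W_{MM_l}\xi_{M_l}\|^2\le\eta^2\sum_{i,j}W_{ij}^2\xi_j^2+\eta^3\|W\xi\|^2\le c\eta^2L(1+r)^2 .
$$
The last step uses parts (a) and (b) of Lemma 13. By Markov's inequality, with probability at least $3/5$, none of these four variables exceeds ten times its expectation. This gives the bound on (4).

By the choice of $\eta$, we have $\eta L^{1/2}(1+r)\le1/c_1$ and $\eta^{3/2}r\|u\|\le c_1^{-3/2}$. For $c_1$ large enough, it follows that
$$
\|W_{MM}\|_F\le\tfrac14,\qquad\|W_{MM}\|_F\big(\max_j|\xi_j|+\|u_M\|\big)\le1,\qquad\|W_{MM_l}\xi_{M_l}\|\le1 .
$$
Since $z=\xi-u$, these imply (3). ∎

We combine these lemmas with validation along the path to prove Theorem 2.

**Proof of Theorem 2** For a fixed split, consider the following five families of functions $\phi_\lambda$, each with a set of indices $M'$:
$$
(V\hat f_{J,\lambda}-g)^2\ \text{ with }M'=M,\qquad\min(1,h_l^2)\ \text{ and }\ \min(1,A_l^2)\ \text{ with }M'=M_{3-l}.
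$$
Each family is independent of the data indexed by $M'$. For fixed data and $x$, the values $\hat f_{J,\lambda}(x)$, $h_l(x)$ and $A_l(x)^2$ are rational functions of $\lambda$ of degree at most $cn^2$, with no poles in $(0,\infty)$. A non-constant rational function takes each value at most as many times as its degree. Hence, after clipping, each $\lambda\mapsto\phi_\lambda(x)$ has total variation at most $cn^2$.

Call the split *valid* if, for all five families and all $\lambda>0$,
$$
\Big|\Big(\sum_{i\in M'}\phi_\lambda(X_i)\Big)^{1/2}-\Big(|M'|\int\phi_\lambda\,dP\Big)^{1/2}\Big|\le cL^{1/2}.\tag{5}
$$
Apply Lemma 15 conditionally on the data outside $M'$, with $s$ a large multiple of $L$. This shows that a fixed split is invalid with probability at most $e^{-t}/(20n)$.

By Fubini's theorem, Markov's inequality and a union bound, the data therefore have the following property with probability at least $1-e^{-t}/2$. For every $\eta\in\{1,1/2,\dots,1/n\}$, an $\eta$-split is valid with conditional probability at least $9/10$. Fix data which have this property and lie in the event of Lemma 13. Such data have probability at least $1-e^{-t}$.

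Now let $\lambda>0$ and define $\Gamma$ as in Lemma 11. It suffices to prove
$$
\big|(n\mathcal E(\lambda))^{1/2}-\|\bar u\|\big|\le c(L\Gamma)^{1/2}.
$$
This is immediate if $\Gamma>n$, because both terms on the left lie in $[0,2n^{1/2}]$. Otherwise $r\le n$, and we take $\eta=1/\lceil\Gamma\rceil$. Since $3/5+9/10>1$, some valid split satisfies the conclusions of Lemma 11.

For this split, Lemma 10, (4) and (5) show that $\min(1,|h_l|)$ and $\min(1,A_l)$ have $L^2(P)$ norm at most $c(L/(\eta n))^{1/2}$. The last part of Lemma 10 gives
$$
|V\hat f-V\hat f_J|\le7\sum_{l=1}^2\big(\min(1,|h_l|)+\min(1,A_l)\big).
$$
Hence
$$
(\eta n)^{1/2}\|V\hat f-V\hat f_J\|_{L^2(P)}\le cL^{1/2}.\tag{6}
$$
For $i\in M$, we have $\hat f_J(X_i)-(WY)_i=z_i-\tilde z_i$. Since $V$ is a contraction, the vector $(V\hat f_J(X_i)-g(X_i))_{i\in M}$ is within distance $6$ of $\bar u_M$. Using (4) and (5) again,
$$
\big|(\eta n)^{1/2}\|V\hat f_J-g\|_{L^2(P)}-\eta^{1/2}\|\bar u\|\big|\le cL^{1/2}.\tag{7}
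$$
Combine (6) and (7), divide by $\eta^{1/2}$ and use $1/\eta\le2\Gamma$. ∎

**Proof of Theorem 3** We work on the same event, which is contained in that of Lemma 13. Let $\varepsilon'=\varepsilon/10$. Theorem 2 and Young's inequality give
$$
(n\mathcal E)^{1/2}\le(1+\varepsilon')\|u\|+c\varepsilon^{-1/2}L^{3/4}(1+r)^{1/2}.
$$
Squaring, we obtain
$$
n\mathcal E\le(1+\varepsilon')^3\|u\|^2+c\varepsilon^{-2}L^{3/2}(1+r).
$$
Since $n\Delta=\|u\|^2-2\langle\xi,u\rangle$, Lemma 13(c) gives
$$
(1-\varepsilon')\|u\|^2\le n\Delta+cL(1+r)/\varepsilon .
$$
We have $(1+\varepsilon)(1-\varepsilon')\ge(1+\varepsilon')^3+\varepsilon/4$, so
$$
n\mathcal E+\frac\varepsilon4\|u\|^2\le(1+\varepsilon)n\Delta+c\varepsilon^{-2}L^{3/2}(1+r).\tag{8}
$$
This proves (1). If $r\le\rho_1\|u\|+\rho_2$, then (8) and Young's inequality give
$$
n\mathcal E\le(1+\varepsilon)n\Delta+c\varepsilon^{-5}L^3\rho_1^2+c\varepsilon^{-2}L^{3/2}(1+\rho_2).\tag{9}
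$$
For $r\le n^2$, inserting Lemma 13(d) into (9) proves (2). For $r>n^2$, we have $\|W\|_{\mathrm{op}}\ge rn^{-1/2}\ge n$. In this case (2) follows from $\mathcal E\le4$ and $\Delta\ge-\|\xi\|^2/n\ge-cL$. ∎

## Appendix B. Proof of Oracle Inequalities

**Proof of Theorem 4** For each candidate, take the event used in the proof of Theorem 3, with $t=1+\log(2G/\delta)$. By Lemma 14, each candidate also satisfies $r\le\rho_1\|u\|$ with probability at least $1-\delta/(2G)$, where $\rho_1=cG/(\sigma\delta)\ge1$. Let $E$ be the intersection of all of these events, so that $\mathbb P(E)\ge1-\delta$.

On $E$, inequality (9) and the definition of $\hat\jmath$ give, for every $j$,
$$
n\mathcal E_{\hat\jmath}\le(1+\varepsilon)n\Delta_j+c\varepsilon^{-5}L^3\rho_1^2 .
$$
Lemma 13(c) gives
$$
n\Delta_j\le(1+\varepsilon)\|u_j\|^2+cL(1+\rho_1\|u_j\|)/\varepsilon\le(1+2\varepsilon)\|u_j\|^2+c\varepsilon^{-3}L^2\rho_1^2 .
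$$
Hence $n\mathcal E_{\hat\jmath}\mathbf 1_E\le(1+5\varepsilon)\|u_j\|^2+c\varepsilon^{-5}L^3\rho_1^2$. Take expectations and replace $\varepsilon$ by $\varepsilon/5$. ∎

**Proof of Theorem 5** By Lemma 12, $\|I-W_\lambda\|_{\mathrm{op}}\le(\kappa^2+\lambda)/\lambda$. Fix $\lambda\ge\lambda_0$ with $R(\lambda)<\infty$. By (2) and the definition of $\hat\lambda$, for every $t\ge1$ we have
$$
\mathcal E(\hat\lambda)-(1+\varepsilon)\Delta(\lambda)\le\frac{c(1+\kappa^2/\lambda_0)(t+\log n)^3}{\varepsilon^5\sigma^2n}
$$
with probability at least $1-e^{-t}$. Integrate this tail bound and use $\mathbb E\Delta(\lambda)=R(\lambda)$. ∎

The bound on $R$ in the next proof is a standard leave-one-out calculation, similar to those of Zhang (2003).

**Proof of Corollary 6** Let $\lambda\ge\kappa^2$ and $\Theta=(K+\lambda I)^{-1}$. Lemma 12 gives $\lambda\Theta_{ii}\ge1/2$. Since $K\Theta=I-\lambda\Theta$, it also gives
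$$
\|(I-W)\mathbf g\|^2\le4\|\lambda\Theta\mathbf g\|^2,\qquad r^2\le4\|K\Theta\|_F^2\le4\operatorname{tr}(K\Theta).
$$
The vector $\lambda\Theta\mathbf g$ is the residual of the ridge fit to $\mathbf g$. Its squared norm is therefore at most $\sum_i(g-h)(X_i)^2+\lambda\|h\|_H^2$ for every $h\in H$.

The non-zero eigenvalues of $K$ are those of the operator $\sum_ik_{X_i}\otimes k_{X_i}$ on $H$. Take an orthonormal basis of eigenvectors of the expectation of this operator. The function $s\mapsto s/(s+\lambda)$ is concave, so its sum over the eigenvalues of the operator is at most its sum over the diagonal entries in this basis. Jensen's inequality then gives $\mathbb E\operatorname{tr}(K\Theta)\le\sum_j\mu_j/(\mu_j+\lambda/n)$.

The noise variances are at most $1$ by (Y1). Hence (g2) implies
$$
R(\lambda)\le n^{-1}\mathbb E\big(\|(I-W)\mathbf g\|^2+r^2\big)\le4B^2(\lambda/n)^\beta+4Bn^{-1}(\lambda/n)^{-p}.
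$$
Take $\lambda=\kappa^2n^{1-1/(\beta+p)}\ge\kappa^2$ and apply Theorem 5 with $\varepsilon=1$. ∎

**Proof of Theorem 7** We have $c\varepsilon^{-2}L^{3/2}(1+r)\le\varepsilon r^2+c\varepsilon^{-5}L^3$. Fix $\lambda$ with $R(\lambda)<\infty$. By (1) and the definition of $\hat\lambda$, with probability at least $1-e^{-t}$,
$$
\mathcal E(\hat\lambda)\le(1+\varepsilon)\big(\Delta(\lambda)+\varepsilon r_\lambda^2/n\big)+c\varepsilon^{-5}L^3/n .
$$
By (Y2), $\mathbb E(\|u_\lambda\|^2\mid X)\ge\sigma^2r_\lambda^2$, so $\mathbb Er_\lambda^2\le nR(\lambda)/\sigma^2$. Integrate the tail bound and use $(1+\varepsilon)(1+\varepsilon/\sigma^2)\le1+3\varepsilon/\sigma^2$. ∎

## Appendix C. Proof of Counterexamples

**Proof of Theorem 8** Write points of $S=\mathbb R^{n-1}$ as $x=(x_0,x')$ with $x'\in\mathbb R^{n-2}$. Let $X_i=(1,0)$ with probability $1/n$, and let $X_i$ be standard Gaussian otherwise. Let $Y_i$ be standard Gaussian and independent of $X_i$. Take
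$$
k(x,y)=x_0y_0+\gamma\langle x',y'\rangle,
$$
with $\gamma$ to be chosen. The ridge penalty of the function $x\mapsto w_0x_0+\langle w',x'\rangle$ is $\lambda w_0^2+(\lambda/\gamma)\|w'\|^2$. Since $\|\hat f_{-1,\lambda}\|_H^2\le\|Y\|^2/\lambda$, we have $R(\lambda)\to0$ as $\lambda\to\infty$.

With probability at least $1/e$, exactly one covariate equals $(1,0)$. Condition on this event and relabel the data so that it is $X_n$. Let the other covariates form the rows of the matrix $(\zeta,Z)$, where $\zeta$ is the first column, and let $y=(Y_i)_{i<n}$. Let $\nu$ be a unit vector orthogonal to the columns of $Z$. Then $\theta=\langle\nu,y\rangle/\langle\nu,\zeta\rangle$ is standard Cauchy and independent of $Y_n$, and $y=\theta\zeta+Zb$ for some $b$. The event $0<\theta<Y_n<1$ has a probability $p_0>0$ which does not depend on $n$. On this event, let $\lambda^*=Y_n/\theta-1>0$.

Almost surely, any $n-2$ rows of $Z$ are linearly independent. As $\gamma\to\infty$, each leave-one-out fit at $\lambda^*$ therefore converges to the unique fit in which $w'$ is not penalised. There are two cases.

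- Suppose that $i<n$ is omitted. For every $w_0$, some $w'$ fits the remaining Gaussian covariates exactly. Hence $w_0=Y_n/(1+\lambda^*)=\theta$ and $w'=b$, so $Y_i$ is predicted exactly.
- Suppose that $n$ is omitted. Then $w_0$ minimises $\langle\nu,y-w_0\zeta\rangle^2+\lambda^*w_0^2$, so $0<w_0<\theta$. The residual lies in $(0,1)$.

It follows that, for $\gamma$ large enough, there is an event of unconditional probability at least $p_0/3$ on which exactly one covariate equals $(1,0)$ and $n\,\mathrm{CV}(\lambda^*)\le1$. On this event, $n\,\mathrm{CV}(\hat\lambda)\le2$.

By Lemma 12, the $i$th training residual is $\lambda\Theta_{ii}z_i$, which is at most $|z_i|$ in absolute value. This bound extends to $\lambda=0$ by continuity. Hence the coefficient vector $\hat w$ of $\hat f_{\hat\lambda}$ satisfies $\|(\zeta,Z)\hat w-y\|\le2$. With conditional probability tending to one, $\|y\|\ge0.9n^{1/2}$ and the Gaussian matrix $(\zeta,Z)$ has operator norm at most $3n^{1/2}$. For large $n$, we thus have $\|\hat w\|\ge1/4$ with probability at least $p_0/4$. In this case,
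$$
\mathcal E(\hat\lambda)\ge\tfrac12\,\mathbb E\min(1,\chi^2/16)>0,
$$
where $\chi$ is standard Gaussian. ∎

**Proof of Theorem 9** Let $\tau=1-1/v$ and $\theta_0=2\tau/(1+2\tau)$. Let $P$ be uniform on $[0,1]$ and
$$
k(x,y)=\phi(x)\phi(y)+s(x)\mathbf 1\{x=y\}.
$$
On $[0,1/2)$, set $\phi=g=n^{-1/4}$ and $s=n^{1/2}/4$. On $[1/2,1]$, set $\phi=1$, $g=\theta_0$ and $s=n^2$. The covariates are almost surely distinct. By the Sherman–Morrison formula, $\hat f_{J,\lambda}=\hat\theta\phi$ away from the training covariates, where
$$
\hat\theta=\frac{\sum_{i\in J}\phi(X_i)Y_i/(s(X_i)+\lambda)}{1+\sum_{i\in J}\phi(X_i)^2/(s(X_i)+\lambda)} .
$$
Suppose that $|J|/n\to\tau'$ and $4\lambda n^{-1/2}\to\ell$. Both sums have means tending to $2\tau'/(1+\ell)$ and variances tending to zero. Hence $\hat\theta$ converges in mean square to $\theta=2\tau'/(1+\ell+2\tau')$, and the squared $L^2(P)$ error converges in mean to $(\theta-\theta_0)^2/2$.

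Take $\lambda_1=0$ and $\lambda_2=(1/\tau-1)n^{1/2}/4$. On the training sets, $\tau'=\tau$. The limiting error is then zero for $\lambda_1$ and positive for both $\lambda_2$ and $\tau\lambda_2$. By Chebyshev's inequality on each validation fold, $\hat\lambda=\lambda_1$ with probability tending to one.

When $\tau'=1$, the candidate $\lambda_2$ gives $\theta=\theta_0$, so $R(\lambda_2)\to0$. The candidate $\lambda_1$ gives $\theta=2/3$, which is greater than $\theta_0$ and unaffected by clipping. ∎

## Appendix D. Estimator Calculation

The identities below are forms of the usual block inversion formulae for cross-validation (An et al., 2007). We use the notation of Appendix A.

**Lemma 12** *Let $\lambda>0$, $\Theta=(K+\lambda I)^{-1}$ and let $D$ be the diagonal part of $\Theta$. Then*
$$
I-W=D^{-1}\Theta,\qquad\lambda\le1/\Theta_{ii}\le k(X_i,X_i)+\lambda .
$$
*For any split, $N=(I-W_{MM})^{-1}$ exists and*
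$$
\tilde z=Nz_M,\qquad a_j(X_i)=N_{ij}/N_{jj}\ \text{ for distinct } i,j\in M,\qquad\hat f=\hat f_J+\sum_{j\in M}N_{jj}z_ja_j .
$$

**Proof** Let $\alpha=\Theta Y$, so that $\hat f=\sum_i\alpha_ik_{X_i}$, and let $Q=(q(X_i,X_j))_{i,j\in M}$. The rows of $(K+\lambda I)\alpha=Y$ indexed by $J$ give $\alpha_J=(K_{JJ}+\lambda I)^{-1}(Y_J-K_{JM}\alpha_M)$. Substituting this into $\hat f$ and into the remaining rows gives
$$
\hat f=\hat f_J+\sum_{j\in M}\alpha_jq(\cdot,X_j),\qquad(Q+\lambda I)\alpha_M=\tilde z .
$$
These hold for every $Y$, and taking $Y_J=0$ shows that $\Theta_{MM}=(Q+\lambda I)^{-1}$.

The case $M=\{i\}$ gives $z_i=\alpha_i/\Theta_{ii}$ and $1/\Theta_{ii}=q(X_i,X_i)+\lambda$, which proves the first two claims. For general $M$, it follows that $N=(Q+\lambda I)D_{MM}$. The remaining claims are obtained by substituting $\alpha_M=D_{MM}z_M$. ∎

**Proof of Lemma 1** Let $\lambda>0$, fix $i$ and let $J$ contain all of the other indices. The off-diagonal part of the $i$th row of $W_\lambda$ is $w_\lambda=(K_{JJ}+\lambda I)^{-1}k_J(X_i)$. In an eigenbasis of $K_{JJ}$, each coordinate of $w_\mu$ is the corresponding coordinate of $w_\lambda$ multiplied by a number in $[0,1]$. Hence $\langle w_\lambda,w_\mu\rangle\ge\|w_\mu\|^2$, which gives $\|w_\lambda-w_\mu\|^2\le\|w_\lambda\|^2-\|w_\mu\|^2$. Sum over $i$, and take a limit for $\lambda=0$. ∎

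## Appendix E. Subgaussian Random Variables

We use the Hanson–Wright inequality (Rudelson and Vershynin, 2013). If $\xi$ has independent coordinates satisfying the bound in (Y1) and $A$ is a fixed matrix, then for $s>0$,
$$
|\xi^{\mathsf T}A\xi-\mathbb E(\xi^{\mathsf T}A\xi)|\le c\big(s^{1/2}\|A\|_F+s\|A\|_{\mathrm{op}}\big)
$$
with probability at least $1-2e^{-s}$.

**Lemma 13** *Let $t\ge1$ and $L=t+\log n$. With probability at least $1-e^{-t}/2$, the following hold for all $\lambda\ge0$.*

*(a) $\max_i\xi_i^2\le cL$.*

*(b) If $r\le n^2$, then $\|W\xi\|\le cL^{1/2}(1+r)$.*

*(c) For all $\varepsilon\in(0,1]$, we have $2|\langle\xi,u\rangle|\le\varepsilon\|u\|^2+cL(1+r)/\varepsilon$.*

*(d) If (Y2) holds and $r\le n^2$, then $r\le c\|u\|/\sigma+cL^{1/2}(1+\|W\|_{\mathrm{op}})/\sigma^2$.*

**Proof** Condition on the covariates. Divide $[0,n^4]$ into $n^6$ intervals of length $n^{-2}$. For each interval which contains a value of $r_\lambda^2$, select one such $\lambda$. By Lemma 1, every $W_\lambda$ with $r_\lambda\le n^2$ is within Frobenius distance $1/n$ of a selected matrix.

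For a selected matrix $W$, write $d=W\mathbf g-\mathbf g$, so that $u=d+W\xi$, and let $\omega=\|W\|_{\mathrm{op}}\le r$. Since $W$ has zero diagonal, $\xi^{\mathsf T}W\xi$ has mean zero. We apply the Hanson–Wright inequality, the subgaussian tail bound and a union bound. With the stated probability, (a) holds and every selected matrix satisfies
$$
|\xi^{\mathsf T}W\xi|\le cLr,\qquad\big|\|W\xi\|^2-\mathbb E(\|W\xi\|^2\mid X)\big|\le c(L^{1/2}\omega r+L\omega^2),
$$
$$
|\langle\xi,d\rangle|\le cL^{1/2}\|d\|,\qquad|\langle W\xi,d\rangle|\le cL^{1/2}\omega\|d\| .
$$
The conditional expectation is at most $r^2$. Hence $\|W\xi\|\le cL^{1/2}r$ and $\|d\|\le\|u\|+cL^{1/2}r$, so
$$
|\langle\xi,u\rangle|\le cL^{1/2}\|u\|+cLr .
$$
Under (Y2), the conditional expectation is at least $\sigma^2r^2$. Expanding $\|d+W\xi\|^2$ gives
$$
\|u\|^2\ge\|d\|^2-cL^{1/2}\omega\|d\|+\sigma^2r^2-cL^{1/2}\omega r-cL\omega^2\ge\sigma^2r^2/2-cL\omega^2/\sigma^2 .
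$$

By (a), $\|\xi\|$ and $\|Y\|$ are at most $c(nL)^{1/2}$. Changing $W$ by at most $1/n$ in Frobenius norm therefore changes $W\xi$ and $u$ by at most $c(L/n)^{1/2}$, and $\langle\xi,u\rangle$ by at most $cL$. This proves (b), (c) and (d) whenever $r\le n^2$. For $r>n^2$, part (c) follows from $2|\langle\xi,u\rangle|\le\varepsilon\|u\|^2+\|\xi\|^2/\varepsilon$. ∎

For a single candidate, a bounded density makes it unlikely that $\|u\|$ is much smaller than $r$. We use the following result from Rudelson and Vershynin (2015). If independent variables have densities bounded by $B$, then any linear combination whose coefficient vector has unit norm has a density bounded by $2^{1/2}B$.

**Lemma 14** *Assume (Y3) and fix $\lambda\ge0$. For $s>0$, we have $\mathbb P(\|u\|<sr)\le cs/\sigma$.*

**Proof** Condition on the covariates. We may assume that $r>0$. Let $\zeta$ be an independent standard Gaussian vector. The variable $\|W^{\mathsf T}\zeta\|^2$ has mean $r^2$ and second moment at most $3r^4$. By the Paley–Zygmund inequality, $\|W^{\mathsf T}\zeta\|\ge r/2$ with probability at least $3/16$. For any fixed $u$ with $\|u\|<sr$, Chebyshev's inequality shows that $|\langle\zeta,u\rangle|>4sr$ with probability at most $1/16$. Hence
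$$
\tfrac18\,\mathbb P(\|u\|<sr)\le\mathbb P\big(|\langle\zeta,u\rangle|\le4sr,\ \|W^{\mathsf T}\zeta\|\ge r/2\big).
$$
Given $\zeta$, the variable $\langle\zeta,u\rangle$ is a shift of $\langle W^{\mathsf T}\zeta,\xi\rangle$. Its density is at most $2^{3/2}/(\sigma r)$ when $\|W^{\mathsf T}\zeta\|\ge r/2$, so the right-hand side is at most $cs/\sigma$. ∎

## Appendix F. Covering Numbers

The last lemma gives uniform validation along a path of bounded variation.

**Lemma 15** *Let $\phi_\lambda:S\to[0,4]$ be measurable for $\lambda>0$. Suppose that each $\lambda\mapsto\phi_\lambda(x)$ is continuous with total variation at most $T$. Let $X_1,\dots,X_m$ be i.i.d. with distribution $P$, where $m\le n$, and let $s\ge1$. With probability at least $1-4(nT+1)e^{-s}$, all $\lambda>0$ satisfy*
$$
\Big|\Big(\sum_{i=1}^m\phi_\lambda(X_i)\Big)^{1/2}-\Big(m\int\phi_\lambda\,dP\Big)^{1/2}\Big|\le cs^{1/2}.
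$$

**Proof** The integral with respect to $P$ of the variation over $(0,\lambda]$ is a continuous non-decreasing function of $\lambda$, bounded by $T$. We can therefore divide $(0,\infty)$ into at most $nT+1$ intervals on each of which it increases by at most $1/n$. On each interval, let $\psi^-$ and $\psi^+$ be the pointwise infimum and supremum of $\phi_\lambda$. These are measurable by continuity, and $m\int(\psi^+-\psi^-)\,dP\le1$.

Let $\psi$ be one of these functions and $b=m\int\psi\,dP$. Bernstein's inequality gives
$$
\Big|\sum_{i=1}^m\psi(X_i)-b\Big|\le c\big((sb)^{1/2}+s\big)
$$
with probability at least $1-2e^{-s}$. Considering $b\ge s$ and $b<s$ separately, the square roots of $\sum_i\psi(X_i)$ and $b$ then differ by at most $cs^{1/2}$. A union bound and the inequalities $\psi^-\le\phi_\lambda\le\psi^+$ complete the proof. ∎
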